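\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,mathrsfs,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[The free boundary in the Chon\'e--Rochet model]{Partial regularity of the free boundary\\ in the Chon\'e--Rochet model in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R35, 49N60, 35B65, 35Q91}
\keywords{Free boundaries, convexity constraint, partial regularity, multidimensional screening.}

\begin{document}

\begin{abstract}
We consider the Chon\'e--Rochet variational problem on a convex domain in $\R^n$, and the free boundary between the region where the minimizer is strictly convex and the region where it is affine along segments. The regularity of this interface was understood only in the plane. In every dimension, we prove that almost every tame segment has a neighborhood in which the segments form a smooth foliation, the free boundary is a smooth hypersurface, and the minimizer is smooth on either side of it. No boundary regularity of the minimizer is assumed. The result follows from an $\eps$-regularity theorem in long thin tubes. Finally, we construct smooth uniformly convex domains in $\R^3$ in which tame segments fill a set of positive volume.
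\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be open, bounded and convex, and let $\mathcal K(\Omega)$ be the cone of nonnegative convex functions on $\overline\Omega$. Throughout, $u$ is the solution of
\begin{equation}\label{problem}
\min_{u\in\mathcal K(\Omega)}L[u;\Omega],\qquad
L[u;\Omega]:=\int_\Omega\Bigl(\tfrac12|Du-x|^2+u\Bigr)\,dx .
\end{equation}
It is of class $C^1$ in $\Omega$ and satisfies $|Du|\le2\sup_\Omega|x|$ (see \cite{RC,CLR} and \cite[Lemma~A.1]{MRZ}). By a theorem of Caffarelli and Lions \cite{CL,MRZ1}, $u\in C^{1,1}_{\rm loc}(\Omega)$. The \emph{leaf} through $x\in\Omega$ is the convex set
\[
[x]:=\bigl\{z\in\overline\Omega:\ u(z)=u(x)+Du(x)\cdot(z-x)\bigr\},
\]
and we write $\Omega_n:=\{x\in\Omega:[x]=\{x\}\}$. McCann, Rankin and Zhang \cite[Theorem~1.1]{MRZ} proved that
\begin{equation}\label{structure}
\begin{gathered}
\Omega_n\text{ is open, and }\Delta u=n+1\text{ in }\Omega_n;\\
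[x]\cap\partial\Omega\ne\emptyset\quad\text{whenever }x\in\Omega\setminus\Omega_n\text{ and }u(x)>0.
\end{gathered}
\end{equation}
Our subject is the free boundary $\Gamma:=\Omega\cap\partial\Omega_n$.

When $n=2$, the tame part of $\Gamma$ was studied in \cite{MRZ,MOR}. Chen, Figalli and Zhang \cite{CFZ} showed that it is locally a $C^1$ curve when $u$ and $\partial\Omega$ are globally $C^{1,1}$; together with \cite{MOR}, this gives smoothness on a dense open subset if $\partial\Omega$ is smooth. For $n\ge3$, we know of no regularity result at points of $\Gamma$ where $u>0$. The purpose of this paper is to provide one.

By a \emph{ray} we mean a leaf which is a segment, on which $u>0$, and which has one endpoint (the \emph{tip}) in $\Omega$ and the other (the \emph{foot}) at a point near which $\partial\Omega$ is $C^\infty$. A segment leaf has \emph{maximal rank} if $D^2u$ exists and has rank $n-1$ at some point of its relative interior. A ray $I$ of maximal rank is \emph{tame} if
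\begin{equation}\label{tame}
\liminf_{I\ni x\to\text{tip}}\Delta u(x)<n+1,
\end{equation}
the limit being taken over points of twice differentiability. We say that a property holds for \emph{almost every} segment in a family if the segments violating it fill a Lebesgue null set.

For almost every ray of maximal rank, the limit in \eqref{tame} exists and is at most $n+1$ (Lemma~\ref{lem:ae}). Thus \eqref{tame} only asks that $\Delta u$ actually jump at the tip. For $n=2$, by the Euler--Lagrange equations of \cite{MRZ}, this is equivalent on almost every ray to the condition $(Du-x)\cdot\nu>0$ at the foot, which is the definition used in \cite{MRZ,CFZ}.

We call a ray \emph{regular} if it has a neighborhood $\mathcal N$ in $\overline\Omega$ such that:
\begin{itemize}
\item $\Gamma\cap\mathcal N$ is a $C^\infty$ hypersurface through the tip;
\item on one side of this hypersurface, $\mathcal N$ is contained in $\Omega_n$, while on the other it is smoothly foliated by tame rays, which meet $\Gamma$ transversally at their tips;
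\item on each side, $u$ is $C^\infty$ up to $\Gamma\cup\partial\Omega$.
\end{itemize}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\ge2$, and let $\Omega\subset\R^n$ be a bounded convex domain. Then almost every tame ray is regular.
\end{thm}

In particular, up to a null set, the tame rays fill an open set on which $u$ is smooth. The theorem applies to smooth domains and to polytopes alike, and nothing is assumed about the behavior of $Du$ at $\partial\Omega$. It is a partial regularity result: we make no claim about the remaining rays, or about the part of $\Gamma$ lying on leaves of dimension two or more.

Theorem~\ref{thm:main} rests on a pointwise criterion: a second order expansion along one ray already forces smoothness around that ray.

\begin{thm}\label{thm:point}
Let $I$ be a ray, let $P$ be the tangent plane of $u$ along $I$, and choose Cartesian coordinates $(x',r)\in\R^{n-1}\times\R$ in which $I=\{0\}\times[0,\ell]$. Suppose that there are symmetric matrices $M(r)$, affine in $r$ and positive definite on $[0,\ell]$, such that for each $\bar r<\ell$
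\begin{equation}\label{expansion}
u(x',r)=P(x',r)+\tfrac12M(r)^{-1}x'\cdot x'+o(|x'|^2)\qquad\text{as }x'\to0,
\end{equation}
uniformly in $\overline\Omega\cap\{r\le\bar r\}$. If $\tr M(\ell)^{-1}<n+1$, then $I$ is regular.
\end{thm}

We also check that tame rays are not only a planar phenomenon.

\begin{thm}\label{thm:example}
There is a smooth uniformly convex domain in $\R^3$ whose tame rays fill a set of positive volume.
\end{thm}

In the plane, the rays form a one-parameter family governed by ordinary differential equations, and the obstacle seen by $u$ near a tip can be read off from the lengths of the rays. For $n\ge3$, these equations become a fully nonlinear $2\times2$ system in $n-1$ variables. Moreover, that system is not known to hold near a given ray, since the neighboring leaves could be very short or have higher dimension.

We therefore work with the variational inequality itself, and compare $u$ with ruled convex functions in a thin tube around the ray. There are three ingredients. The first is a Caccioppoli inequality, obtained from test functions that are convex on each leaf; it needs no Hessian bound near $\partial\Omega$. The second is the linearization, in which the convexity constraint survives as an additional quadratic term in the energy. The third is a maximum principle, which confines the tips to a slab whose height decays almost as fast as the radius of the tube.

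\subsection{Motivation of the model}
In the screening model of Rochet and Chon\'e \cite{RC}, a consumer of type $x$ has utility $u(x)$ and buys the product $Du(x)$. Up to a constant, $-L$ is the seller's profit. Consumers in $\Omega_n$ receive individually designed products, whereas all the consumers on a leaf are bunched together on one product. The dimension $n$ is the number of product attributes, so the case $n=2$ has no special economic status. Theorem~\ref{thm:main} says that, for any number of attributes, the transition from tame bunching to customization is smooth around almost every bunch.

\subsection{Related work}
The localization of the optimality condition to leaves is due to \cite{RC}, and a version allowing for discontinuities of $Du$ on $\partial\Omega$ is in \cite{MRZ}. In the plane, the Euler--Lagrange equations along rays come from \cite{MZ,MRZ}. The reduction to an obstacle problem, and the bootstrap between the obstacle and the free boundary, were introduced in \cite{MRZ}; we follow this scheme in Section~\ref{sec:reg}. The weight $S$ below is an instance of Lions' multiplier for the convexity constraint \cite{Li}. Our blow-up argument has the usual architecture of partial regularity proofs, as in \cite{Ev}. Lemmas~\ref{lem:tips} and~\ref{lem:lip} adapt Caffarelli's directional monotonicity argument \cite{C77,C98}. The planar boundary regularity results of \cite{CFZ} are not used.

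\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains the localization lemma and introduces the comparison functions. In Section~\ref{sec:flat} we prove the improvement of flatness. Theorems~\ref{thm:point}, \ref{thm:main} and~\ref{thm:example} are proved in Sections~\ref{sec:reg}, \ref{sec:ae} and~\ref{sec:example}, respectively.

\section{Preliminaries}\label{sec:prelim}

We set $m:=n-1$. Unless a center is indicated, $B_s$ is the ball of radius $s$ about the origin of $\R^m$. The letters $C$ and $c$ stand for positive constants that may change from line to line. When we change Cartesian coordinates, the vector field $x$ in $Du-x$ keeps its original meaning. Problem \eqref{problem} is invariant under the dilations $u\mapsto\ell^{-2}u(\ell\,\cdot)$.

\subsection{The first variation}
Since $u$ is convex, Lipschitz and locally $C^{1,1}$, we have $D^2u\in L^1(\Omega)$, so $Du$ has a trace on $\partial\Omega$. Hence
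\[
\sigma(\psi):=\int_\Omega\bigl((Du-x)\cdot D\psi+\psi\bigr)\,dx
\]
is represented by the finite signed measure
\[
\sigma=(n+1-\Delta u)\,dx+\beta\,\mathscr H^{m}|_{\partial\Omega},\qquad\beta:=(Du-x)\cdot\nu,
\]
where $\nu$ is the outer normal. Note that
\begin{equation}\label{sigmaplus}
\sigma^+\le C\bigl(dx+\mathscr H^m|_{\partial\Omega}\bigr),\qquad |\sigma|\le C(K)\,dx\quad\text{on each }K\Subset\Omega.
\end{equation}
If $V$ is smooth and $\sigma_V$ is defined in the same way, then
\begin{equation}\label{sigmaV}
\sigma(\psi)=\int_\Omega D(u-V)\cdot D\psi\,dx+\sigma_V(\psi).
\end{equation}

Let $G$ consist of $\Omega$ and of the boundary points at which $\partial\Omega$ and $u|_{\partial\Omega}$ are differentiable. Then $|\sigma|$ is concentrated on $G$. At $x\in G\cap\partial\Omega$ the subdifferential of $u$ is a half-line $\{p+s\nu:s\ge0\}$, and $Du\to p$ along every segment reaching $x$ from $\Omega$. We set $Du(x):=p$, which agrees a.e.\ with the trace. This defines the tangent plane $P_x$ and the leaf $[x]$ for all $x\in G$.

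\begin{lem}\label{lem:loc}
There are a finite measure $\pi$ on the set of leaves, and signed measures $\sigma_F$ of total variation one concentrated on the leaves $F$, such that $\sigma^\pm=\int\sigma_F^\pm\,d\pi$. For $\pi$-a.e.\ leaf with $\min_Fu>0$,
\begin{equation}\label{convexorder}
\sigma_F(\psi)\ge0\qquad\text{for every continuous convex }\psi:F\to\R.
\end{equation}
In particular, $\sigma_F$ annihilates affine functions, $\sigma_F^+(1)=\frac12$, and $F$ is not a point.
\end{lem}

\begin{proof}
We first check that $Du(x)=Du(z)$ whenever $x,z\in G$ and $x\in[z]$. If the segment $(x,z)$ lies in $\Omega$, then $Du=Du(z)$ on it, and we pass to the limit at $x$. Otherwise it lies in $\partial\Omega$, the normals at $x$ and $z$ coincide, and $Du(z)=Du(x)+s\nu$ with $s\ge0$. Then $z\in[x]$ as well, and so $s\le0$. Thus the sets $[z]\cap G$ are the fibers of $Du:G\to\R^n$. We obtain $\pi$ and $\sigma_F$ by disintegrating along this map.

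Let $\psi\ge0$ be convex and Lipschitz, and let $K\subset G$ be a compact set on which $Du$ is continuous. For $s>0$ the function $u_s:=\max\{u,\ \max_{z\in K}P_z+s\psi\}$ is admissible, so $\sigma(u_s-u)\ge0$. As $s\to0$, the quotients $(u_s-u)/s$ converge boundedly to $\psi$ times the indicator function of $\bigcup_{z\in K}[z]$. By Lusin's theorem, $\sigma(\psi1_A)\ge0$ for every Borel union $A$ of fibers. Letting $\psi$ range in a countable dense family, we get \eqref{convexorder} for all $\psi\ge0$.

Finally, $\sigma(u)=0$ because $(1\pm s)u$ is admissible, and hence $\sigma_F(u)=0$ for a.e.\ $F$. If $\min_Fu>0$, any $\psi$ becomes nonnegative on $F$ after adding a multiple of $u$.
\end{proof}

\subsection{Ruled models}
A \emph{model with center $p_0\in\R^m$} is a function
\[
V(x',r)=d(r)+p_0\cdot x'+\tfrac12A(r)\bigl(x'-a(r)\bigr)\cdot\bigl(x'-a(r)\bigr),
\]
where $d$, $a$ and $M:=A^{-1}>0$ are affine in $r$. Its Legendre transform in the variable $x'$ is
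\begin{equation}\label{Vstar}
V^*(p,r)=-d(r)+a(r)\cdot(p-p_0)+\tfrac12M(r)(p-p_0)\cdot(p-p_0).
\end{equation}
Given a scale $\delta>0$, we set
\[
\bar x:=\frac{x'-a(r)}\delta,\qquad y:=A(r)\bar x,\qquad z:=\frac{u-V}{\delta^2},\qquad
\bar V:=\tfrac12A\bar x\cdot\bar x,\qquad\bar u:=\bar V+z .
\]
The coordinates $(\bar x,r)$ are affine, so $\bar u$ is convex in them, and affine on each leaf of $u$. We call $r$ the \emph{level}, and the lines $\{y={\rm const}\}$ the \emph{rulings}. The tangent plane of $\bar V$ along the ruling $\{y=q\}$ is $L_q:=q\cdot\bar x-\frac12Mq\cdot q$, and
\begin{equation}\label{Lq}
\bar V-L_q=\tfrac12M(y-q)\cdot(y-q).
\end{equation}
In particular, $z$ is convex along rulings. In Section~\ref{sec:flat}, $\partial_r$ is the derivative at fixed $y$. If dots denote derivatives along an arbitrary straight line, then differentiating $My=\bar x$ gives
\begin{equation}\label{line}
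\ddot y=-2\dot r\,AM'\dot y,\qquad \ddot{\bar V}=M\dot y\cdot\dot y .
\end{equation}

\section{Improvement of flatness in thin tubes}\label{sec:flat}

In this section and the next one, $I$ is a ray as in Theorem~\ref{thm:point}, normalized so that $\ell=1$. We denote by $V_*$ the model appearing in \eqref{expansion}, and by $p_*,d_*,a_*=0,M_*$ its parameters. We also set $A_*:=M_*^{-1}$ and $f_*:=n+1-\tr A_*$. The function $f_*$ is concave and $f_*(1)>0$. Fix $\tau\in(0,\frac18)$ such that
\[
(0,1+\tau)\in\Omega,\qquad M_*>0\ \text{ on }[-\tau,1+\tau],\qquad f_*>0\ \text{ on }[1-2\tau,1+\tau].
\]
Constants may depend on $V_*$, $\tau$ and $\Omega$, and on the $C^{1,1}$ norm of $u$ near $\{0\}\times[\frac18,1+\tau]$.

\subsection{Flat tubes}
If $V$ is close to $V_*$ and $\delta$ is small, the ruling with coordinate $y\in B_1$ enters $\Omega$ at a level $r_0(y)$ close to $0$, and all derivatives of $r_0$ are $O(\delta)$. We work in the tube $\{|y|\le1,\ r_0(y)\le r\le1+\tau\}$. Given $R$ close to $1$ and $\lambda\ge\delta$, define
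\[
\|\psi\|_s^2:=\int_{B_s}\Bigl(\psi(y,r_0(y))^2+\int_{r_0(y)}^R\psi^2\,dr\Bigr)dy,\qquad E^2:=\|z\|_1^2+\lambda^{1/2}.
\]
Let $\eta>0$ be a small constant, which is fixed in Lemma~\ref{lem:point}. We say that $(V,\delta,R,\lambda)$ is \emph{$\eps$-flat} if $\delta\le\lambda$, $E\le\eps$, $|R-1|\le\eps$, the parameters of $V$ are within $\eps$ of those of $V_*$, and
\begin{equation}\label{slab}
z\le\eta\quad\text{for }|y|\le1,\ r\le R,\qquad\qquad z\ge\eta\quad\text{for }|y|\le1,\ r=R+\lambda.
\end{equation}

Flat tubes exist for every $\eps$. Indeed, fix $\lambda$ small and $R=1-\lambda/2$. Let $V$ be the function $V_*$, written as a model with any center $p_0$ such that $|p_0-p_*|\le\delta$. As $\delta\to0$, we have $z\to0$ uniformly for $r\le R$ by \eqref{expansion}. Also $z\to+\infty$ at level $R+\lambda$, because $(0,R+\lambda)\notin I$.

\begin{prop}\label{prop:decay}
There is $C_0$ such that, for each small $\theta>0$, there is $\eps>0$ with the following property. If $(V,\delta,R,\lambda)$ is $\eps$-flat, then there is a quadruple $(\hat V,\theta\delta,\hat R,\hat\lambda)$, with the same center, which satisfies \eqref{slab} and
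\begin{gather*}
\hat E\le C_0\theta^{1/4}E,\qquad \theta\lambda\le\hat\lambda\le C_0\theta\lambda,\qquad|\hat R-R|\le2\lambda,\\
|\hat M-M|+\delta^{-1}|\hat a-a|+\delta^{-2}|\hat d-d|\le C_0E\qquad\text{on }[-\tau,1+\tau].
\end{gather*}
\end{prop}

For the rest of this section, $(V,\delta,R,\lambda)$ is $\eps$-flat with $\eps$ small, and
\[
\gamma:=\frac4{n+3},\qquad\kappa:=E^\gamma .
\]
We will often use that $\delta\le\lambda\le E^4$. In the tube,
\begin{equation}\label{lapV}
\Delta V=\tr A+Aa'\cdot a'+O(\delta),\qquad\text{and thus}\quad n+1-\Delta V\ge c\quad\text{for }r\ge1-2\tau.
\end{equation}

\subsection{The leaves in a flat tube}

\begin{lem}\label{lem:point}
If $\eta$ and $\eps$ are small enough, the following hold.
\begin{enumerate}
\item[(i)] For $|y|\le\frac{15}{16}$ we have $z\ge-C\kappa$. For $|y|\le\frac78$ and $r\ge\frac14$ we have
\begin{equation}\label{grad}
\partial_rz\ge-C\kappa,\qquad |D_yz|\le C\bigl(\sqrt{z_+}+z_++\sqrt\kappa\bigr).
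\end{equation}
\item[(ii)] Let $F$ be a nontrivial leaf containing a point with $|y|\le\frac34$, $r\le R+2\lambda$ and $z\le\eta$. Then $F$ lies in the tube, below the level $R+\lambda$. On $F$ we have $|z|\le C_1\kappa$, and $y$ oscillates by at most $C\sqrt\kappa$.
\item[(iii)] For $|y|\le\frac58$ and $r\le R-\lambda$ we have $z\le C_1\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: proof of (i).} On each level $D^2_yz\ge-C$. The same is true of the boundary values $y\mapsto z(y,r_0(y))$, since $u$ is convex and Lipschitz and $\partial\Omega$ is smooth. A function on $B_1$ with Hessian bounded below by $-C$ and with $L^2$ norm at most $CE$ is bounded by $CE^{4/(m+4)}=C\kappa$ on $B_{15/16}$. This applies to the boundary values and, by Chebyshev's inequality, to some level in each subinterval of $[\tau,R]$ of length $\tau/2$. By convexity along rulings, for $|y|\le\frac{15}{16}$ we get
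\begin{equation}\label{lowlevels}
|z|\le C\kappa\qquad\text{if }r\le1-\tau,
\end{equation}
as well as the lower bounds for $z$ and $\partial_rz$. The bound on $D_yz$ follows, since $z\ge-C\kappa$ and $|D_y^2z|\le C$ for $r\ge\frac14$.

\smallskip
\noindent\emph{Step 2: proof of (ii).} Suppose first that $F$ contains a point $x_1=(y_1,r_1)$ with $|y_1|\le\frac78$, $\frac14\le r_1\le R+2\lambda$ and $z(x_1)\le\eta$. Let $q:=D_{\bar x}\bar u(x_1)$. By \eqref{grad}, $|q-y_1|\le C\sqrt\eta$. The tangent plane of $\bar u$ at $x_1$ is $L_q+e(r)$, with $e$ affine. By \eqref{Lq},
\begin{equation}\label{onleaf}
z\ge e(r)-\tfrac12M(y-q)\cdot(y-q),\qquad\text{with equality on }F.
\end{equation}
Hence $e(\frac18)\le z(q,\frac18)\le C\kappa$ and $-C\kappa\le e(r_1)\le C\eta$. It follows that $e'\ge-C\kappa$, and that $e\le C\eta$ below the level $r_1$.

Since $Du$ is continuous in $\Omega$ and $x_1$ is close to $I$, the leaf $F$ lies in a small neighborhood of $I$. By \eqref{structure}, it contains a boundary point $x_2$, which is then close to the foot of $I$. As long as the segment from $x_1$ to $x_2$ stays in $\{|y|\le\frac{15}{16}\}$, we have $|y-q|\le C\sqrt\eta$ on it, by \eqref{onleaf} and (i). So it never leaves this set if $\eta$ is small. At $x_2$ we find $e\ge-C\kappa$. Together with the bounds at the levels $\frac18$ and $r_1$, this gives $|e|\le C\kappa$ at all levels.

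Now \eqref{onleaf} shows that $|z|\le C\kappa$ and $|y-q|\le C\sqrt\kappa$ on $F\cap\{|y|\le\frac{15}{16},\,r\le R+\lambda\}$. By \eqref{slab} and connectedness, this set is all of $F$.

Suppose next that the given point has level less than $\frac14$. On a segment of $F$ contained in $\{|y|\le\frac{15}{16},\,r\le\frac14\}$, the function $\bar V$ is affine up to an error $C\kappa$, by \eqref{lowlevels}. Using \eqref{Lq} with the ruling through the midpoint, we see that $y$ oscillates by at most $C\sqrt\kappa$ on the segment. So either the conclusion holds, or $F$ reaches the level $\frac14$ at a point covered by the first case.

\smallskip
\noindent\emph{Step 3: proof of (iii).} By \eqref{lowlevels}, we only need to consider a point $x_1$ with level in $[1-\tau,R-\lambda]$. For a small $c_1$, the ball $B_{c_1\delta}(x_1)\subset\R^n$ lies in $\{|y|\le\frac34,\,r\le R\}$. By (ii), the part of this ball where $z>C_1\kappa$ belongs to $\Omega_n$. There, by \eqref{lapV}, $z-c_2\delta^{-2}|x-x_1|^2$ is subharmonic for a small $c_2$. If $z(x_1)>C_1\kappa$, the maximum principle gives $z\ge c_2c_1^2$ somewhere on the sphere. This contradicts \eqref{slab} once $\eta<c_2c_1^2$.
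\end{proof}

We now show that the slab containing the tips shrinks with the tube. The point is that convexity along rulings bounds $\partial_rz$ from below in terms of $z$.

\begin{lem}\label{lem:tips}
There is $C_2\ge1$ such that, if $\theta$ is small and $\eps\le\eps(\theta)$, then for some $r_1\in[R-\lambda,R+\lambda]$ and all $|y|\le2\theta$,
\[
z\le(1-\theta)\eta\theta^2\quad\text{if }r\le r_1-C_2\theta\lambda,\qquad
z\ge(1+\theta)\eta\theta^2\quad\text{if }r=r_1+C_2\theta\lambda.
\]
\end{lem}

\begin{proof}
Let $\mathcal D:=\{|y|\le\frac12,\ |r-R|\le2\lambda\}$. By Lemma~\ref{lem:point}(i),(iii) and convexity along rulings, $4\lambda\,\partial_rz\ge z-C\kappa$ in $\mathcal D$. For $e\in\overline B_1$ and a large constant $K$, consider the constant vector and the function
\[
\mathbf v:=K\lambda\,(a',1)+\delta\,(e,0)\in\R^n,\qquad H:=\mathbf v\cdot D_xz-z .
\]
We may assume $K\lambda\le1$, so that $\mathbf v\cdot D_xz\ge K\lambda\,\partial_rz-C|D_yz|$. By \eqref{grad},
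\[
H\ge\tfrac K8z_+-C\sqrt{z_+}-CK\sqrt\kappa\qquad\text{in }\mathcal D.
\]
Thus $H\ge-C/K-CK\sqrt\kappa$ in $\mathcal D$. Moreover, if $K$ is large, $H\ge-CK\sqrt\kappa$ outside the set $O:=\mathcal D\cap\{C_1\kappa<z<\eta\}$. By Lemma~\ref{lem:point}(ii), $O\subset\Omega_n$, and so
\[
\delta^2\Delta H=-\mathbf v\cdot D\Delta V-(n+1-\Delta V)\le-c\qquad\text{in }O.
\]
Let $x_1\in O$ belong to $\mathcal D':=\{|y|\le\frac14,\ |r-R|\le\frac32\lambda\}$. For small $c_1,c_2$, we have $B_{c_1\delta}(x_1)\subset\mathcal D$, and $H+c_2\delta^{-2}|x-x_1|^2$ is superharmonic in $O$. This function is nonnegative on $\partial B_{c_1\delta}(x_1)$ if we fix $K$ large and then take $\eps$ small. The minimum principle gives $H(x_1)\ge-C\sqrt\kappa$. Therefore
\[
\mathbf v\cdot D_xz\ge z-C\sqrt\kappa\qquad\text{in }\mathcal D'.
\]

By Lemma~\ref{lem:point}(iii) and \eqref{slab}, there is $r_1\in[R-\lambda,R+\lambda]$ with $z(0,r_1)=\eta\theta^2$. Starting from this point, the displacements $\pm C_3\theta\,\mathbf v$ reach every point with $|y|\le2\theta$ on the levels $r_1\pm C_3K\theta\lambda$, for a suitable $C_3\ge2$. Integrating the last inequality along them gives the claim on these two levels, with $C_2:=C_3K$. The lower levels follow by convexity along rulings.
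\end{proof}

\subsection{A Caccioppoli inequality}
Let $\mathcal F$ be the family of nontrivial leaves meeting $\{|y|\le\frac12,\ r\le R\}$. Lemma~\ref{lem:point}(ii) applies to them, and $u>0$ on each of them. We set
\[
\langle\psi\rangle:=\delta^{-m}\int_{\mathcal F}\sigma_F(\psi)\,d\pi,\qquad
Q(s):=\delta^{-m}\int_{\{F\in\mathcal F:\ F\text{ meets }\{|y|\le s\}\}}\sigma_F(\bar V)\,d\pi .
\]
By \eqref{sigmaplus},
\begin{equation}\label{plusbound}
\delta^{-m}\int_{\mathcal F}\sigma_F^+(\psi^2)\,d\pi\le C\|\psi\|_1^2+C\lambda\sup\psi^2.
\end{equation}
Here and below, the supremum is taken over $\{r\le R\}$ and over the leaves of $\mathcal F$. In particular, $\pi(\mathcal F)\le C\delta^m$. As $0\le\sigma_F(\bar V)=-\sigma_F(z)$, we also have $Q(\frac12)\le C\kappa$.

Parametrize each ruling by $t\in[0,1]$, where $r=r_0(y)+t(R-r_0(y))$. By \eqref{lapV}, on $\{r\le R\}$,
\[
\delta^{-m}\sigma_V=\bigl(\rho(t)+O(\delta)\bigr)\,dy\,dt+\bigl(b+O(\delta)\bigr)\,dy|_{t=0},
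\]
where $\rho$ is smooth and $b$ is a constant. As $\eps\to0$, $\rho$ converges smoothly to $f_*\det M_*$, and $b$ converges to a constant $b_*$. There is a unique affine function $k(t)$ such that the functional $\psi\mapsto b\psi(0)+\int_0^1(\rho-k)\psi\,dt$ annihilates affine functions. This functional equals $\int_0^1S\psi''$, where
\[
S''=\rho-k,\qquad S(0)=S(1)=S'(1)=0,\qquad S'(0)=b.
\]
We write
\[
\mathcal S(\psi):=\iint S\,\partial_t^2\psi\,dt\,dy,\qquad\Lambda(\psi):=\iint k\,\psi\,dt\,dy,\qquad
\nabla:=\delta D_x,\qquad d\mu:=\delta^{-m}dx .
\]
Thus $d\mu=\det M\,dy\,dr$, and the first $m$ components of $\nabla\psi$ are $AD_y\psi$.

Let $\chi(r)$ be a cutoff equal to $1$ for $r\le R-\lambda$ and to $0$ for $r\ge R$, with $|\chi^{(i)}|\le C\lambda^{-i}$. By \eqref{sigmaplus}, the slab $|r-R|\le\lambda$ of the tube has $|\sigma|$-measure at most $C\lambda\delta^m$. Hence \eqref{sigmaV} gives, for $\psi$ supported in $\{|y|\le\frac12\}$,
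\begin{equation}\label{identity}
\langle\psi\rangle=\int\nabla z\cdot\nabla(\chi^2\psi)\,d\mu+\mathcal S(\psi)+\Lambda(\psi)+O(\lambda\sup|\psi|).
\end{equation}

We would like to take for $\psi$ a cutoff times $z$, but the cutoff destroys concavity on the leaves. The next lemma repairs this at a quadratic cost.

\begin{lem}\label{lem:cutoff}
Let $0\le\zeta=\zeta(y)\in C_c^\infty(B_{1/2})$, and let $\tilde V$ be a $C^2$ convex function of $(\bar x,r)$ with $|\tilde V-\bar V|\le\kappa$. Set $g:=\tilde V-\bar u$ and $\omega:=4-r^2$. Then, for $K\ge1$, along any segment contained in a leaf of $\mathcal F$,
\[
\Bigl(\zeta^2g+K\frac{g^2}\omega\Bigr)^{\!\cdot\cdot}\ \ge\ \zeta^2\ddot{\tilde V}-\frac{C(\zeta)}K\,\zeta^2\ddot{\bar V}-C(\zeta)K\kappa\,\bigl(\ddot{\bar V}+\ddot{\tilde V}\bigr).
\]
\end{lem}

\begin{proof}
On the segment, $|g|\le C\kappa$ and $\ddot g=\ddot{\tilde V}\ge0$. By \eqref{line}, $|\dot\zeta|\le C|\dot y|$ and $|\ddot\zeta|\le C|\dot y|^2+C|\dot r||\dot y|$. Therefore
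\[
(\zeta^2g)^{\cdot\cdot}\ge\zeta^2\ddot g-C\zeta|\dot y|\bigl(|\dot g|+|g\dot r|\bigr)-C\kappa|\dot y|^2.
\]
On the other hand,
\[
\Bigl(\frac{g^2}\omega\Bigr)^{\!\cdot\cdot}=\frac2\omega\Bigl(\dot g-\frac{g\dot\omega}\omega\Bigr)^2+\frac{2g^2\dot r^2}{\omega^2}+\frac{2g\ddot g}\omega\ge c\bigl(\dot g^2+g^2\dot r^2\bigr)-C\kappa\ddot g.
\]
We conclude by Young's inequality, since $|\dot y|^2\le C\ddot{\bar V}$.
\end{proof}

\begin{lem}\label{lem:cacc}
As $\eps\to0$, $S$ converges smoothly to a function $S_*\ge c\,t(1-t)^2$ with $S_*''=f_*\det M_*$. For $\eps$ small, $S\ge c\,t(1-t)^2$ and
\[
\int_{\{|y|\le3/8\}}\chi^2|\nabla z|^2\,d\mu+\mathcal S(1_{B_{3/8}}z)+Q(\tfrac38)+|k|^2\le CE^2,
\]
where $|k|:=\max_{[0,1]}|k|$.
\end{lem}

\begin{proof}
\emph{Step 1: the size of $k$.} Let $\psi=\zeta(y)l(r)$, where $0\le\zeta\in C_c^\infty(B_{1/4})$ is fixed and nonzero, and $l$ is affine with coefficients at most $1$. By \eqref{line}, $|\ddot\psi|\le Cs^{-1}\ddot{\bar V}+2s\dot r^2$ for every $s\in(0,1)$. So $Cs^{-1}\bar V+sr^2\pm\psi$ is convex. Applying \eqref{convexorder} on the leaves that meet $\{|y|\le\frac14\}$ and optimizing in $s$, we get $|\langle\psi\rangle|\le CQ(\frac14)^{1/2}$.

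In \eqref{identity} we have $\mathcal S(\psi)=0$, and the first term is $O(E)$ after an integration by parts. Since $l$ is arbitrary,
\begin{equation}\label{kbound}
|k|\le CE+CQ(\tfrac14)^{1/2}.
\end{equation}
In particular, $k\to0$ as $\eps\to0$. So $S\to S_*$, where $S_*''=f_*\det M_*$ and $S_*(0)=S_*(1)=S_*'(1)=0$. Since $f_*$ is concave and $f_*(1)>0$, the function $S_*$ must be strictly concave on an interval $[0,t_0]$ and strictly convex on $[t_0,1]$. Hence $S_*>0$ in $(0,1)$, $S_*'(0)>0$ and $S_*''(1)>0$. The lower bounds for $S_*$ and $S$ follow.

\smallskip
\noindent\emph{Step 2: the energy.} Apply Lemma~\ref{lem:cutoff} with $\tilde V=\bar V$, so that $g=-z$, and with $K$ a large constant. On each $F\in\mathcal F$, the function
\[
-\zeta^2z+Kz^2/\omega-\bigl(\tfrac12\min\nolimits_F\zeta^2-C\kappa\bigr)\bar V
\]
is convex. Hence, by \eqref{convexorder},
\[
\sigma_F(\zeta^2z)+\tfrac12\min\nolimits_F\zeta^2\ \sigma_F(\bar V)\le C\sigma_F^+(z^2)+C\kappa\,\sigma_F(\bar V).
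\]
Fix $s<s'\le\frac12$, and take $\zeta\in C_c^\infty(B_{s'})$ equal to $1$ on $B_{(s+s')/2}$. For $\eps$ small, $\zeta=1$ on every leaf of $\mathcal F$ that meets $\{|y|\le s\}$. We integrate over the leaves meeting the support of $\zeta$, and use \eqref{plusbound} and \eqref{identity}. Since $\int z^2|\nabla(\chi\zeta)|^2d\mu\le CE^2+C\delta^2/\lambda\le CE^2$, we obtain
\[
\int_{\{|y|\le s\}}\chi^2|\nabla z|^2d\mu+\mathcal S(1_{B_s}z)+Q(s)\le C(s,s')\bigl(E^2+|k|E+\kappa\,Q(s')\bigr).
\]
All terms on the left are nonnegative. We iterate $N$ times between the radii $\frac38$ and $\frac12$, where $N\gamma\ge2$. The last term is then bounded by $C\kappa^N\le CE^2$. Finally, $|k|E$ is absorbed by means of \eqref{kbound}.
\end{proof}

\subsection{The linearized problem}
For functions $Z(y,r)=Z_0(y)+rZ_1(y)$, a cutoff $\zeta(y)$ and an affine function $k_*(r)$, set
\[
\mathcal J_\zeta(Z):=\int\zeta^2\int_0^1\Bigl[\tfrac12|A_*D_yZ|^2\det M_*+\tfrac12S_*\,\partial_r^2\bigl(A_*D_yZ\cdot D_yZ\bigr)+k_*Z\Bigr]dr\,dy .
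\]
The middle term comes from the convexity constraint. It is nonnegative, because
\begin{equation}\label{sigmaterm}
\tfrac12\partial_r^2(A_*w\cdot w)=M_*\,\partial_r(A_*w)\cdot\partial_r(A_*w)\qquad\text{if }w\text{ is affine in }r.
\end{equation}
After integrating in $r$, the quadratic part of the integrand is therefore a positive definite form in $(DZ_0,DZ_1)$, with constant coefficients.

\begin{lem}\label{lem:linear}
Consider a sequence of $\eps$-flat quadruples with $\eps\to0$. Along a subsequence, $k/E\to k_*$ and $\|z/E-Z\|_{3/8}\to0$, where $Z=Z_0(y)+rZ_1(y)$ and $\|Z_i\|_{C^3(B_{1/8})}\le C$.
\end{lem}

\begin{proof}
\emph{Step 1: compactness.} On each ruling, write $z$ as the sum of its tangent line at $t=\frac12$ and a convex remainder $w\ge0$. Then
\[
w|_{t=0}+\int_0^1w\,dt\le C\int_0^1t(1-t)^2\,\partial_t^2z\,dt.
\]
By Lemma~\ref{lem:point}, $w\le C\kappa$ for $r\le R-\lambda$, and $w\le C$ for $r\le R$. Thus Lemma~\ref{lem:cacc} gives
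\[
\|w\|_{3/8}^2\le C\kappa E^2+C\lambda=o(E^2).
\]
Also, for $\vartheta\in C_c^\infty(0,1)$, the functions $E^{-1}\int z\,\vartheta(r)\,dr$ are bounded in $H^1(B_{3/8})$. An affine function of $r$ is determined by two such moments. So $z/E\to Z$ along a subsequence, with $\|Z_i\|_{H^1(B_{3/8})}\le C$. We may also assume that $k/E\to k_*$, with $|k_*|\le C$.

\smallskip
\noindent\emph{Step 2: lower semicontinuity.} Fix $0\le\zeta\in C_c^\infty(B_{1/3})$ with $\zeta=1$ on $B_{3/10}$, and let
\[
\mathcal E(\psi):=\tfrac12\int\chi^2\zeta^2|\nabla\psi|^2d\mu+\mathcal S(\zeta^2\psi)+\Lambda(\zeta^2\psi).
\]
We claim that
\begin{equation}\label{liminf}
\liminf E^{-2}\mathcal E(z)\ge\mathcal J_\zeta(Z).
\end{equation}
Only the term $\mathcal S$ needs an argument. Let $q$ be a smooth $\R^m$-valued function with compact support in $B_{3/8}\times(0,1)$. In the coordinates $(\bar x,r)$, the direction $(M'y,1)$ of the ruling lies in the kernel of $D^2\bar V$. Evaluating $D^2\bar u\ge0$ on the vector $(M'y+Eq,1)$, we find
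\[
E^{-2}\partial_r^2z\ge-2q\cdot\partial_r\bigl(AD_y(z/E)\bigr)-Aq\cdot q-D^2_{\bar x}z\,q\cdot q\qquad\text{a.e.}
\]
We multiply by $\zeta^2S$ and integrate. On the right-hand side we move all derivatives off $z$, and use that $z/E\to Z$ and $z\to0$. This gives
\[
\liminf E^{-2}\mathcal S(\zeta^2z)\ge-\iint\zeta^2S_*\bigl(2q\cdot\partial_r(A_*D_yZ)+A_*q\cdot q\bigr)\,dr\,dy.
\]
Letting $q\to-M_*\partial_r(A_*D_yZ)$ in $L^2$ and recalling \eqref{sigmaterm}, we obtain \eqref{liminf}.

\smallskip
\noindent\emph{Step 3: competitors.} Let $\tilde Z=\tilde Z_0(y)+r\tilde Z_1(y)$ with $\tilde Z_i\in C_c^\infty(\R^m)$, and define
\[
\tilde V(\bar x,r):=\sup_{q\in\R^m}\bigl[L_q(\bar x,r)+E\tilde Z(q,r)\bigr].
\]
This function is convex, and smooth when $E$ is small. The supremum is attained at $q=y+EAD_y\tilde Z+O(E^2)$. Hence, with errors measured in $C^2$,
\begin{equation}\label{recovery}
\tilde z:=\tilde V-\bar V=E\tilde Z+\tfrac12E^2AD_y\tilde Z\cdot D_y\tilde Z+O(E^3).
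\end{equation}
As $\mathcal S(\zeta^2\tilde Z)=0$, it follows that $E^{-2}\mathcal E(\tilde z)\to\mathcal J_\zeta(\tilde Z)$. As in \eqref{line}, we have $\ddot{\tilde V}=(M-ED^2\tilde Z)\dot q\cdot\dot q$, and so
\[
\ddot{\tilde V}\le C(\tilde Z)\bigl(\ddot{\bar V}+E^2\dot r^2\bigr).
\]

Let $g=\tilde z-z$. If $\zeta$ is constant on $F\in\mathcal F$, then $\sigma_F(\zeta^2g)\ge0$. The other leaves lie over the annulus $N:=B_{3/8}\setminus B_{1/4}$, and on them we use Lemma~\ref{lem:cutoff}. By \eqref{convexorder}, \eqref{plusbound} and the bound $Q(\frac38)\le CE^2$, for each $K\ge1$,
\[
\limsup E^{-2}\langle\zeta^2(z-\tilde z)\rangle\le CK\varrho^2+\frac CK,\qquad\varrho:=\sum_{i=0,1}\|Z_i-\tilde Z_i\|_{L^2(N)}.
\]
Here $C$ does not depend on $\tilde Z$, since all terms containing $C(\tilde Z)$ carry a factor $\kappa$.

On the other hand, we use \eqref{identity} and the inequality $\nabla z\cdot\nabla(z-\tilde z)\ge\frac12|\nabla z|^2-\frac12|\nabla\tilde z|^2$. By Lemma~\ref{lem:cacc}, the term containing $\nabla(\chi\zeta)$ is at most $CE^2(\varrho+o(1))$. Thus
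\[
\langle\zeta^2(z-\tilde z)\rangle\ge\mathcal E(z)-\mathcal E(\tilde z)-CE^2(\varrho+o(1)).
\]
Together with \eqref{liminf}, this yields
\[
\mathcal J_\zeta(Z)\le\mathcal J_\zeta(\tilde Z)+C\varrho+CK\varrho^2+C/K.
\]
Let $\tilde Z_i\to Z_i+\phi_i$ in $H^1(B_{3/8})$, where $\phi_i\in C_c^\infty(B_{1/4})$, and then let $K\to\infty$. We conclude that $(Z_0,Z_1)$ minimizes $\mathcal J_\zeta$ under perturbations supported in $B_{1/4}$. So it solves there a strongly elliptic system with constant coefficients and a bounded constant right-hand side. The $C^3$ bound is the interior estimate for this system.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Fix $\theta$ small, and suppose that the conclusion fails along a sequence with $\eps\to0$. Let $Z$ be given by Lemma~\ref{lem:linear}, and let $T(y,r)$ be its second order Taylor polynomial in $y$ at $y=0$. The coefficients of $T$ are bounded and affine in $r$. By \eqref{Vstar}, the formula
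\[
\hat V^*(p_0+\delta y,r):=V^*(p_0+\delta y,r)-\delta^2E\,T(y,r)
\]
defines a model whose parameters satisfy the required bounds. As in \eqref{recovery}, $\hat V=V+\delta^2(ET+O(E^2))$ in the tube. At scale $\theta\delta$, the new coordinate and the new error therefore satisfy
\[
\theta\hat y=y+O(E),\qquad\theta^2\hat z=z-ET+O(E^2).
\]
With the notation of Lemma~\ref{lem:tips}, set $\hat R:=r_1-C_2\theta\lambda$ and $\hat\lambda:=2C_2\theta\lambda$. Then \eqref{slab} holds for $\hat z$ when $E$ is small. The levels between $R$ and $\hat R$ contribute $O(\lambda)=o(E^2)$ to $\hat E^2$. Since $|Z-T|\le C|y|^3$,
\[
\hat E^2\le C\theta^{-m-4}\bigl(\theta^{m+6}+o(1)\bigr)E^2+(2C_2\theta\lambda)^{1/2}\le C\theta^{1/2}E^2.
\]
So the conclusion holds along a subsequence, a contradiction.
\end{proof}

\section{Regularity near a ray}\label{sec:reg}

Set $\alpha:=\gamma/5$ and $\varsigma:=\alpha/100$. Fix $\theta$ so small that $C_0\theta^{1/4}\le\theta^{1/5}$ and $C_0\theta\le\theta^{1-\varsigma}$. We denote by $u^*(p,r)$ the Legendre transform of $u$ in the variable $x'$.

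\subsection{The foliation and the obstacle}

\begin{lem}\label{lem:foliation}
There are a ball $\mathcal B$ centered at $p_*$, a function $R\in C^{1-\varsigma}(\mathcal B)$, and a function $\varphi(p,r)=\varphi_0(p)+r\varphi_1(p)$ with $\varphi_i\in C^{2,\alpha}(\mathcal B)$, with the following properties.
\begin{enumerate}
\item[(i)] $R(p_*)=1$, $D\varphi(p_*,\cdot)=0$ and $D^2\varphi(p_*,\cdot)=M_*$, where $D=D_p$. In particular, $(p,r)\mapsto(D\varphi(p,r),r)$ gives $C^{1,\alpha}$ coordinates near $I$.
\item[(ii)] The nontrivial leaves through points of $\Omega$ near $I$ are exactly the segments $\{p={\rm const},\ r\le R(p)\}\cap\overline\Omega$.
\item[(iii)] The function $v:=p\cdot D\varphi-\varphi$ is $C^{2,\alpha}$ in $x$. The function $U:=u-v$ vanishes for $r\le R(p)$, and near the tip of $I$
\begin{equation}\label{obstacle}
U\ge c\,\bigl(r-R(p)\bigr)_+^{2/(1-\varsigma)},\qquad\Delta U=f\,1_{\{U>0\}},\qquad f:=n+1-\Delta v\ge c .
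\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
As observed after \eqref{slab}, there are arbitrarily flat quadruples with any center $p$ in a small ball $\mathcal B$ about $p_*$. We apply Proposition~\ref{prop:decay} repeatedly. The changes of the parameters are summable, so the iteration never stops. It gives quadruples $(V_j,\delta_j,R_j,\lambda_j)$ with center $p$, such that
\[
\delta_j=\theta^j\delta_0,\qquad E_j\le C\delta_j^{1/5},\qquad\lambda_j\le C\delta_j^{1-\varsigma}.
\]
From now on, constants may depend on $\delta_0$, but not on $p$. The levels $R_j$ converge to some $R(p)$, with $|R_j-R(p)|\le C\lambda_j$. The models converge to a model $V_p$ with parameters $d_p,a_p,M_p$. Moreover, $|a_p-a_j|=O(E_j\delta_j)$, and $|V_p-V_j|=O(E_j\delta_j^2)$ in the $j$-th tube. By Lemma~\ref{lem:point},
\begin{equation}\label{rate}
|u-V_p|\le C\delta_j^{2+\alpha}\qquad\text{in the $j$-th tube, for }|y|\le\tfrac12,\ r\le R_j-\lambda_j.
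\end{equation}
Hence $u=V_p$ and $Du=DV_p$ on the part of the line $\{x'=a_p(r)\}$ that lies in $\Omega$ below the level $R(p)$.

Set $\varphi(p,r):=-d_p(r)$. Then $u^*=\varphi$ on $\mathcal B\times\{\frac14,\frac12\}$. On these two levels, \eqref{rate} gives
\[
|\varphi(q,r)-V_p^*(q,r)|\le C|q-p|^{2+\alpha}\qquad\text{for }p,q\in\mathcal B.
\]
After shrinking $\mathcal B$, it follows that $\varphi_i\in C^{2,\alpha}$, with $D\varphi=a_p$ and $D^2\varphi=M_p$. Comparing with \eqref{expansion}, we see that $V_{p_*}=V_*$. The function $v$ is the partial Legendre transform of $\varphi$, and $Dv=(p,-\varphi_1(p))$, so $v\in C^{2,\alpha}$.

On the line $\{p={\rm const}\}$, $v$ agrees with a tangent plane of $u$. So $U$ is nonnegative and convex on this line, and vanishes for $r\le R(p)$. By \eqref{slab}, $U\ge\frac\eta2\delta_j^2$ at the level $R_j+\lambda_j$. This gives the first inequality in \eqref{obstacle}, and $R(p_*)=1$.

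If $|q-p|\le\delta_j/8$, then Lemma~\ref{lem:point}(ii) gives $R(q)\le R_j+\lambda_j\le R(p)+C\lambda_j$. Exchanging $p$ and $q$, we get $R\in C^{1-\varsigma}$.

Finally, a nontrivial leaf through a point close to the tip stays close to $I$ and reaches $\partial\Omega$. So it crosses the level $\frac12$ on one of our segments. Since $u=v$ is strictly convex on that level, the leaf is that segment. This proves (ii). The equation in \eqref{obstacle} now follows from \eqref{structure}, and $f$ is close to $f_*(1)>0$ near the tip.
\end{proof}

\subsection{Lipschitz regularity of the free boundary}
Let $\xi:=(D\varphi_1(p),1)$ be the direction of the rays. It is a $C^1$ vector field, equal to $e_n$ on $I$. We set $W:=\xi\cdot DU\ge0$.

\begin{lem}\label{lem:lip}
Near the tip of $I$ we have $|DU|\le CW$.
\end{lem}

\begin{proof}
Since $U\ge0$ is $C^{1,1}$, we have $|DU|\le C\sqrt U$. By convexity along rays and \eqref{obstacle}, where $U>0$,
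\begin{equation}\label{Wlower}
W\ge\frac U{r-R(p)}\ge c\,U^{(1+\varsigma)/2}.
\end{equation}
Let $s_j:=2^{-j}$ and $\varrho_j:=s_j^{1-\alpha/10}$. For $j$ large, let $\mathcal O_j$ be the ball centered at the tip with radius $c+\sum_{i\ge j}\varrho_i$. Let $K_j\ge1$ be the least constant such that
\[
|DU|\le K_jW\qquad\text{in }\mathcal O_j\cap\{U\ge s_j^2\}.
\]
By \eqref{Wlower}, $K_j\le Cs_j^{-\varsigma}$. It suffices to prove that $K_{j+1}\le K_j+Cs_j^{\alpha/20}$ for large $j$.

Write $s=s_j$ and $\varrho=\varrho_j$. Take $x_1\in\mathcal O_{j+1}$ with $s^2/4\le U(x_1)\le s^2$, and a unit vector $e$. In $B_\varrho(x_1)$ we have $U\le C\varrho^2$, and so $U\le C_4\varrho^{1-\varsigma}W$ by \eqref{Wlower}. Set $c_0:=\inf f/(2n)$ and
\[
b:=C_5\,s\varrho^{-2},\qquad K:=K_j+C_4b\varrho^{1-\varsigma},\qquad
H:=KW-\partial_eU-bU+bc_0|x-x_1|^2.
\]
Then $H\ge0$ on $\{U=0\}$ and on $\{U\ge s^2\}$. On $\partial B_\varrho(x_1)\cap\{U\le s^2\}$ we have $H\ge-Cs-bs^2+c_0C_5s\ge0$, if $C_5$ is large.

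Let $T$ be the second order Taylor polynomial of $v$ at $x_1$. Up to an error $CK\varrho^{1+\alpha}$, the function $H$ coincides with
\[
\bigl(K\xi(x_1)-e\bigr)\cdot D(u-T)-bU+bc_0|x-x_1|^2,
\]
which is superharmonic in $\{U>0\}$. Thus $H(x_1)\ge-CK\varrho^{1+\alpha}$, that is,
\[
(KW-\partial_eU)(x_1)\ge\tfrac14C_5s^{1+\alpha/5}-Cs^{(1-\alpha/10)(1+\alpha)-\varsigma}\ge0
\]
for large $j$. Since $K-K_j=Cs\varrho^{-1-\varsigma}\le Cs^{\alpha/20}$, the proof is complete.
\end{proof}

\subsection{Higher regularity}
We use two classical facts on the obstacle problem $U\ge0$, $\Delta U=f1_{\{U>0\}}$, with $f$ positive and H\"older continuous. First, near a free boundary point where $\{U=0\}$ has positive density, the free boundary is $C^{1,\alpha'}$ for some $\alpha'>0$, and $U$ is $C^2$ up to it \cite{C77,C98,Bl}. Second, if in addition $f\in C^{k,\alpha'}$ with $k\ge1$, then the free boundary is $C^{k+1,\alpha'}$ \cite{KN}.

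\begin{proof}[Proof of Theorem~\ref{thm:point}]
By Lemma~\ref{lem:lip}, near the tip $U$ is nondecreasing in a cone of directions around $e_n$. So $\{U=0\}$ is a Lipschitz subgraph. Hence $\Gamma$ is a $C^{1,\alpha'}$ hypersurface transversal to the rays, and $R\in C^{1,\alpha'}$ for some $\alpha'\in(0,\alpha]$.

We now write the equations for $\varphi$. Let $M:=D^2\varphi(p,r)$ and $A:=M^{-1}$, and let $r_0$ be the level of the foot of the ray $\{p={\rm const}\}$. In the coordinates $(p,r)$, Lemma~\ref{lem:loc} says that
\begin{equation}\label{system}
\frac{\beta}{|\xi\cdot\nu|}\,l(r_0)\det M(r_0)+\int_{r_0}^{R(p)}l\,\bigl(n+1-\tr A-AD\varphi_1\cdot D\varphi_1\bigr)\det M\,dr=0
\end{equation}
for $l=1$ and for $l=r$. Both $r_0$ and $\beta/|\xi\cdot\nu|$ are smooth functions of $(p,\varphi_1,D\varphi_0,D\varphi_1)$. Thus \eqref{system} is a second order $2\times2$ system for $(\varphi_0,\varphi_1)$, which depends smoothly on $R(p)$.

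To compute its symbol at $p_*$, we perturb $M_*$ by $l(r)\,w\otimes w$, with $l$ affine and $w\in\R^m$, and test with the same $l$. The result is
\[
\int_0^1l^2|A_*w|^2\det M_*\,dr+\int_0^1S_*\,\partial_r^2\bigl(l^2A_*w\cdot w\bigr)\,dr.
\]
By \eqref{sigmaterm}, this is positive if $l\ne0$ and $w\ne0$. So the system is elliptic near $p_*$.

Suppose that $R\in C^{k,\alpha'}$ for some $k\ge1$. Difference quotients and the Schauder estimates of \cite{ADN} give $\varphi_i\in C^{k+2,\alpha'}$. Then $f\in C^{k,\alpha'}$, so $\Gamma$ is $C^{k+1,\alpha'}$, and by transversality $R\in C^{k+1,\alpha'}$. By induction, $R$, $\varphi$, $v$ and $\Gamma$ are smooth. Finally, $u$ is smooth up to $\Gamma$ from the side of $\Omega_n$, because there $\Delta u=n+1$, with $u=v$ on $\Gamma$.
\end{proof}

\section{Almost every tame ray}\label{sec:ae}

We now verify the hypotheses of Theorem~\ref{thm:point}. For later use, we include segments with two endpoints on the boundary.

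\begin{lem}\label{lem:ae}
Consider the segment leaves of maximal rank on which $u>0$, and whose boundary endpoints lie in the smooth part of $\partial\Omega$. Almost every such leaf, written as $I=\{0\}\times[0,\ell]$ with $(0,0)\in\partial\Omega$, has the following properties.
\begin{enumerate}
\item[(i)] There is an affine family $M(r)$, positive definite whenever $(0,r)\in I\cap\Omega$, such that \eqref{expansion} holds locally uniformly for $0<r<\ell$. If $M(0)>0$, it holds uniformly in $\overline\Omega\cap\{r\le\bar r\}$ for each $\bar r<\ell$.
\item[(ii)] With $f:=n+1-\tr M^{-1}$, the measure
\[
f\det M\,dr+\sum_{\text{ends on }\partial\Omega}\frac{\beta}{|e_n\cdot\nu|}\det M\ \delta_{\text{end}}
\]
is nonnegative on convex functions. Consequently its atoms are nonnegative, and $\lim f\ge0$ at an end that carries no atom.
\end{enumerate}
\end{lem}

\begin{proof}
By a countable decomposition, we may fix coordinates $(x',r)$ and levels $r_1<r_2$, and consider only the segments whose relative interior crosses both levels. Each of them is determined by its slope $p=D_{x'}u$.

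\smallskip
\noindent\emph{Step 1: null sets of slopes can be discarded.} Let $x\in I\cap\Omega$ be a point of twice differentiability, and suppose that $D^2u(x)w=0$. Every point of the relative interior of $I$ is a convex combination of $x$ and another point of $I$. So, by convexity, the second derivative in the direction $w$ vanishes there too. As $I$ has maximal rank, $w$ is parallel to $I$. Thus $\det D^2_{x'}u>0$ a.e.\ on the union of our segments. By the area formula on each level, a null set of slopes corresponds to a null union of segments.

\smallskip
\noindent\emph{Step 2: the expansion.} Let $\varphi(p,r)$ be the function, affine in $r$, which agrees with $u^*$ on the levels $r_1$ and $r_2$. By Alexandrov's theorem, we may restrict to the set $\mathcal P$ of slopes at which $u^*(\cdot,r_1)$ and $u^*(\cdot,r_2)$ are twice differentiable. On the segment with slope $p\in\mathcal P$,
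\[
x'=D\varphi(p,r),\qquad u=p\cdot x'-\varphi(p,r).
\]
Let $p_0\in\mathcal P$ be a density point of $\mathcal P$ at which the levels of the endpoints are approximately continuous, and let $M:=D^2\varphi(p_0,\cdot)$. Since $D_{x'}u$ is monotone and locally Lipschitz, $M(r)>0$ at the levels where the segment lies in $\Omega$, including the tip.

Let $V$ be the model for which $V^*$ is the second order Taylor polynomial of $\varphi$ at $p_0$, and consider the tube of scale $\delta\to0$. We restrict to a compact range of levels on which $M>0$. The segment with slope $p=p_0+\delta q\in\mathcal P$ is within $o(1)$ of the ruling $\{y=q\}$, and $z=o(1)$ on it. Hence, on each level strictly between the endpoints, $z\to0$ on an asymptotically dense set. Since $D_y^2z\ge-C$, the convergence is locally uniform. If $M>0$ at the foot, the same argument applies to the boundary values of $z$. Convexity along rulings makes the convergence uniform in $r$. Passing to orthogonal coordinates adapted to the segment changes $V$ into another model, up to a cubic error. This proves (i).

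\smallskip
\noindent\emph{Step 3: the measure.} Up to a null set, $\mathcal P$ is a countable union of compact sets on which $D\varphi$ and the boundary endpoints are Lipschitz functions of $p$. On the corresponding union of segments, the area formula gives $dx=\det M\,dp\,dr$. At the boundary endpoints it gives $|\xi\cdot\nu|\,d\mathscr H^m=\det M\,dp$, where $\xi=(\partial_rD\varphi,1)$. By Step~2, $n+1-\Delta u=f$ along almost every segment. So the measure in (ii) is a nonnegative multiple of $\sigma_F$, and we apply Lemma~\ref{lem:loc}. The last assertion follows by testing with convex functions supported near one end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be a tame ray satisfying the conclusions of Lemma~\ref{lem:ae}. Then $f(\ell)>0$ by \eqref{tame}. As $f$ is concave, there is $r_1\in[0,\ell)$ such that $(r-r_1)f(r)>0$ for all $r\in(0,\ell)\setminus\{r_1\}$. If $\det M(0)=0$, the measure in Lemma~\ref{lem:ae}(ii) would have no atom, and it could not annihilate the affine function $r-r_1$. Hence $M(0)>0$, and Theorem~\ref{thm:point} applies.
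\end{proof}

\section{An example in dimension three}\label{sec:example}

In this section we also use that $\beta\ge0$ a.e.\ on $\partial\Omega$ \cite{MRZ}. We work with domains of revolution, and $\varrho$ denotes the distance to the axis.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
\emph{Step 1: construction of the domain.} On the unit ball, the minimizer of $L$ among all nonnegative functions is radial, with radial derivative $(\frac43|x|-\frac13|x|^{-2})_+$. Near the sphere it is positive and uniformly convex.

Let $\mathcal D$ be a smooth domain of revolution, $C^4$-close to the ball, whose boundary fails to be analytic at some point of the equator. Let $u_0$ be the minimizer of $L[\,\cdot\,;\mathcal D]$ among nonnegative functions. By stability and the Schauder estimates for the Neumann problem, $u_0$ is positive and $C^2$-close to the radial solution near $\partial\mathcal D$. Its second differences are superharmonic in $\{u_0>0\}$, and nonnegative on $\{u_0=0\}$ and near $\partial\mathcal D$. So $u_0$ is convex, and it solves \eqref{problem} in $\mathcal D$.

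Near $\partial\mathcal D$, the function $\Phi:=u_0-|x|^2/2$ satisfies $\Delta\Phi=1$, and $\partial_\nu\Phi=0$ on $\partial\mathcal D$. If $D\Phi$ vanished on $\partial\mathcal D$ near the equator, the boundary would be analytic there \cite{KN}. So we can fix $q\in\partial\mathcal D$, near the equator, with $D\Phi(q)\ne0$.

For small $s$, cut off from the meridian section of $\mathcal D$ a cap at $q$ with chord of length $s$. Then bend the chord slightly and round the two corners. This gives a smooth uniformly convex domain of revolution $\Omega\subset\mathcal D$, with $|\mathcal D\setminus\Omega|\le Cs^3$. Along a meridian arc of length $s^2$ near $q$, its normal turns by an angle comparable to $s$. Extending $u$ to $\mathcal D$ and comparing energies, we get
\begin{equation}\label{exenergy}
\|D(u-u_0)\|^2_{L^2(\Omega)}\le Cs^3.
\end{equation}
We show that $\Omega$ has the required property for small $s$. Suppose, on the contrary, that its tame rays fill a null set.

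\smallskip
\noindent\emph{Step 2: the leaves near $q$.} We work in a small fixed neighborhood of $q$. As $s\to0$, $u\to u_0$ uniformly, so the leaves that meet this neighborhood become short. Limits of gradients of $u$ are subgradients of $u_0$ relative to $\overline{\mathcal D}$. Together with the bound $|Du|\le2\sup|x|$, this shows that $\mu_2:=\partial_\varrho u/\varrho\in[\frac12,\frac52]$. In particular, the leaves lie in meridian half-planes. We have $\Delta u=\mu_1+\mu_2$, where $\mu_1$ is the Laplacian in the meridian plane.

On a nontrivial leaf that is not a segment of maximal rank, $\mu_1=0$ at the relative interior points of twice differentiability, and so $4-\Delta u>0$ there. Also $\beta\ge0$, and an atom of $\sigma_F$ at an endpoint of a segment is nonnegative by \eqref{convexorder}. So $\sigma$ is nonnegative on the union of these leaves. Having zero mass, it vanishes there. The same applies to the leaves excluded in Lemma~\ref{lem:ae} and to the tame rays, which carry only boundary measure.

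Next, let $I$ be a segment as in Lemma~\ref{lem:ae} with both ends on $\partial\Omega$. It cuts off a small cap from the meridian section. The solid $T$ generated by this cap is a union of leaves. If $e$ is the unit normal to $I$ pointing into the cap, then
\[
0=\sigma(T)=|T|+\int_{\partial T\cap\Omega}(Du-x)\cdot e\,d\mathscr H^2.
\]
So $(Du-x)\cdot e$, which is constant on $I$, is negative. The component of $Du-x$ along $I$ is decreasing, so at one of the two ends it is zero or points into $I$. At that end $\beta<0$. By Lemma~\ref{lem:ae}(ii), $\det M=0$ there. But then $f\to-\infty$ at an end without an atom, which is impossible.

Thus, near $q$, $\sigma$ is carried by rays as in Lemma~\ref{lem:ae} with $f(\ell)=0$. On such a ray, $f=4-\mu_1-\mu_2$, the function $1/\mu_1$ is affine, and $|\mu_2'|\le C$. Since $\int_0^\ell rf\det M\,dr=0$, the function $f$ has a second zero. Between the two zeros, $\mu_1\in[\frac32,\frac72]$ and $f'$ vanishes somewhere. Hence $|(1/\mu_1)'|\le C$. As the ray is short, we conclude that $|f|\le C\ell$ on it, and that $\det M$ is comparable to $1$. The balance of mass then gives $\beta\le C\ell^2$ at the foot.

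\smallskip
\noindent\emph{Step 3: conclusion.} By Step~2, $\Delta u\le C$ near $q$, so $Du$ is Lipschitz there, uniformly in $s$. Interpolating with \eqref{exenergy} in the meridian plane gives $|D(u-u_0)|\le Cs^{3/4}$. As $u_0$ is uniformly convex near $q$, the rays have length at most $Cs^{3/4}$. Therefore $0\le\beta\le Cs^{3/2}$ near $q$.

Along the arc of length $s^2$ from Step~1, however, $Du-x$ is close to $D\Phi(q)$ and varies by $O(s^2)$. The vector $D\Phi(q)$ is nonzero and tangent to the meridian. So $\beta$ changes by at least $cs$ along this arc, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}. Comm. Pure Appl. Math. 17 (1964), 35--92.

\bibitem{Bl} I. Blank, \emph{Sharp results for the regularity and stability of the free boundary in the obstacle problem}. Indiana Univ. Math. J. 50 (2001), 1077--1112.

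\bibitem{C77} L. A. Caffarelli, \emph{The regularity of free boundaries in higher dimensions}. Acta Math. 139 (1977), 155--184.

\bibitem{C98} L. A. Caffarelli, \emph{The obstacle problem revisited}. J. Fourier Anal. Appl. 4 (1998), 383--402.

\bibitem{CL} L. A. Caffarelli, P.-L. Lions, unpublished notes, 2006.

\bibitem{CLR} G. Carlier, T. Lachand-Robert, \emph{Regularity of solutions for some variational problems subject to a convexity constraint}. Comm. Pure Appl. Math. 54 (2001), 583--594.

\bibitem{CFZ} S. Chen, A. Figalli, Y. R.-Y. Zhang, \emph{Global regularity and free boundary geometry in the planar Chon\'e--Rochet model}. arXiv:2603.21196.

\bibitem{Ev} L. C. Evans, \emph{Quasiconvexity and partial regularity in the calculus of variations}. Arch. Rational Mech. Anal. 95 (1986), 227--252.

\bibitem{KN} D. Kinderlehrer, L. Nirenberg, \emph{Regularity in free boundary problems}. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 373--391.

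\bibitem{Li} P.-L. Lions, \emph{Identification du c\^one dual des fonctions convexes et applications}. C. R. Acad. Sci. Paris S\'er. I Math. 326 (1998), 1385--1390.

\bibitem{MOR} R. J. McCann, L. D. O'Brien, C. Rankin, \emph{On the Hausdorff dimension and singularities of the monopolist's free boundary curve}. arXiv:2603.14100.

\bibitem{MRZ1} R. J. McCann, C. Rankin, K. S. Zhang, \emph{$C^{1,1}$ regularity for principal-agent problems}. Adv. Math. 478 (2025), Paper No. 110396.

\bibitem{MRZ} R. J. McCann, C. Rankin, K. S. Zhang, \emph{The monopolist's free boundary problem in the plane}. arXiv:2412.15505.

\bibitem{MZ} R. J. McCann, K. S. Zhang, \emph{A duality and free boundary approach to adverse selection}. Math. Models Methods Appl. Sci. 34 (2024), 2351--2394.

\bibitem{RC} J.-C. Rochet, P. Chon\'e, \emph{Ironing, sweeping, and multidimensional screening}. Econometrica 66 (1998), 783--826.

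\end{thebibliography}
\end{document}
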